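# A short proof of the convergence of complex multiplicative cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barral, Jin and Mandelbrot found a moment condition under which a $b$-adic independent cascade with complex weights converges uniformly, almost surely and in $L^p$, to a statistically self-similar Hölder function. We derive their theorem, for every $p>1$, from three elementary linear inequalities for the difference of two consecutive approximations. The proof uses no martingale convergence theorem, maximal inequality, compactness argument or induction on $p$. The convergence of the total mass, which the original proof imports, is obtained on the way, and so is an exponential rate. We also give a self-contained treatment of the critical conservative case.

## 1. Introduction

### 1.1. Foreword about complex cascades

A multiplicative cascade with nonnegative weights is a martingale of positive measures on $[0,1]$, and positivity guarantees a limit [16, 15]. With signed or complex weights the total variations may explode, so one studies the indefinite integrals $F_n$ instead. The basic result, due to Barral, Jin and Mandelbrot [5, Theorem 2.1], says that $F_n$ converges uniformly, almost surely and in $L^p$, provided that $\mathbb E\sum_i|W_i|^q<1$ for $q=p>1$ and for $q=\min(p,2)$. For conservative cascades the second condition can be dropped [5, Theorem 2.2(1)]. The limits are the functions whose multifractal analysis is carried out in [3].

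### 1.2. Some methods that prove convergence

The proof in [5] has three stages.

1. The convergence in $L^p$ of the total mass $F_n(1)$ is quoted from Biggins [6] for $p\le2$ and from Barral [2] for $p>2$.
2. Doob's inequality, the Borel–Cantelli lemma and chaining give equicontinuity. The Arzelà–Ascoli theorem then gives almost sure convergence.
3. An expansion of order $\lceil p\rceil$ leads to a nonlinear recursion, which bounds the supremum norms in $L^p$.

The companion paper [4] treats a class of $[0,1]$-martingales for $p\le2$. It estimates $F_n-F_{n-1}$ on a grid by a maximal inequality, and also concludes by chaining and compactness.

For $p>2$, the first stage is itself a substantial part of the work. The classical argument for nonnegative weights is an induction on the integer part of $p$ [15, 10]; see also [14]. Other moment estimates use Burkholder's inequalities to pass from $p$ to $p/2$. See [1, 9] for nonnegative weights and [13] for complex ones.

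### 1.3. A proof by three linear inequalities

We measure $D_n=F_{n+1}-F_n$ in three successively weaker ways: by the $L^p$ norm of its supremum, by the $L^p$ norm of $D_n(1)$, and by the $L^1$ norm of $D_n(1)$. One step of the cascade contracts each of the first two quantities, up to a multiple of the next one. The third decays geometrically by cancellation. Hence $\sum_n D_n$ converges normally, and this replaces all three stages above. Hölder continuity is then read off from the limit alone.

The ingredients have precedents.

- The pathwise bound behind the first inequality is used in the third stage of [5], for $\sup_{k\le n}\|F_k\|_\infty$. Applying such a bound to differences is the idea of the contraction method [18, 11, 17].
- The second inequality starts from Kahane's separation of diagonal and cross terms [15]. It has the shape of a Doeblin–Fortet inequality [7].
- The third is the von Bahr–Esseen estimate [19], used as in [6]. We include its standard proof by symmetrization.

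What we add is their arrangement as a triangular linear system. In it, the supremum norm is controlled by the endpoint alone, and $L^p$ is controlled by $L^1$ in a single step, whatever the value of $p$.

### 1.4. Organization of the paper

Section 2 recalls the model and states the two convergence theorems, and Section 3 proves them. The results of [5] on time changes, divergence and weak limits are not considered here.

### 1.5. Definitions

Fix an integer $b\ge2$. Let $\mathscr A=\{0,\dots,b-1\}$, and let $\mathscr A^*$ be the set of finite words on $\mathscr A$, including the empty word $\varnothing$. A word $w$ of length $|w|$ encodes the interval $I_w=[t_w,t_w+b^{-|w|}]$, where $t_w=\sum_k w_kb^{-k}$. We put $S_w(t)=t_w+b^{-|w|}t$.

For $f:[0,1]\to\mathbb C$ we write $\|f\|_\infty=\sup|f|$ and $\operatorname{Osc}_f(I)=\sup_{s,t\in I}|f(t)-f(s)|$. For a random variable $X$ and $1\le q<\infty$, we write $\|X\|_q=(\mathbb E|X|^q)^{1/q}$.

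## 2. The cascades and the main results

### 2.1. Construction

Let $W=(W_0,\dots,W_{b-1})$ be an integrable random vector in $\mathbb C^b$ with $\mathbb E\sum_iW_i=1$. Its components may be dependent. It is called *conservative* if $\sum_iW_i=1$ almost surely. Attach independent copies $W(w)$ of $W=W(\varnothing)$ to the words $w\in\mathscr A^*$, and set
$$Q(\varnothing)=1,\qquad Q(wi)=Q(w)W_i(w).$$
For $n\ge0$, let $F_n$ be the continuous function that vanishes at $0$ and is affine, with increment $Q(w)$, on each $I_w$ with $|w|=n$.

Let $F_n^{[w]}$ be built in the same way from the vectors $(W(wv))_{v\in\mathscr A^*}$. As $w$ runs over one generation, the sequences $(F_n^{[w]})_n$ are independent copies of $(F_n)_n$, and they are independent of the products $Q(w)$ of that generation. Comparing slopes gives
$$F_{|w|+n}\circ S_w=F_{|w|+n}(t_w)+Q(w)F_n^{[w]}.\tag{2.1}$$

For $q>0$ define
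$$\varphi_W(q)=-\log_b\mathbb E\sum_i|W_i|^q,\qquad \rho_q=\Big(\mathbb E\sum_i|W_i|^q\Big)^{1/q}=b^{-\varphi_W(q)/q}.$$
Thus $\varphi_W(q)>0$ means $\rho_q<1$. By independence of the generations,
$$\mathbb E\sum_{|w|=n}|Q(w)|^q=\rho_q^{qn},\qquad \mathbb EF_n(1)=1.\tag{2.2}$$

### 2.2. Uniform convergence

The main theorem contains Theorems 2.1 and 2.2(1) of [5].

**Theorem 2.1 (Noncritical case).** *Let $p>1$ satisfy $\varphi_W(p)>0$. Assume that $p\le2$, or $\varphi_W(2)>0$, or $W$ is conservative.*

1. *There is a random continuous function $F$ such that $\|F_n-F\|_\infty\to0$ almost surely and in $L^p$. It satisfies $\mathbb EF(1)=1$, and it is nondecreasing if $W\ge0$. Almost surely, $F$ is $\gamma$-Hölder for every $0<\gamma<\sup_{q\in(1,p]}\varphi_W(q)/q$.*

2. *There are copies $F^{[0]},\dots,F^{[b-1]}$ of $F$ such that $W,F^{[0]},\dots,F^{[b-1]}$ are independent and, almost surely, for all $i\in\mathscr A$,*
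$$F=F(i/b)+W_i\,F^{[i]}\circ S_i^{-1}\quad\text{on }[i/b,(i+1)/b].\tag{2.3}$$

3. *We have $\big\|\,\|F_n-F\|_\infty\big\|_p=O(n^2\lambda^n)$. Here $\lambda=\rho_p$ if $W$ is conservative and $\lambda=\max(\rho_p,\rho_{\min(p,2)})$ otherwise, so that $\lambda<1$.*

The second statement is Theorem 2.2(2) of [5]. Let $N=\#\{i:|W_i|=1\}$.

**Theorem 2.2 (Critical conservative case).** *Let $W$ be conservative, with $\lim_{p\to\infty}\varphi_W(p)=0$ and $\mathbb P(N=1)<1$. Assume that there is $\theta\in(0,1)$ such that, almost surely, each $i\in\mathscr A$ satisfies*
$$|W_i|\le\theta\qquad\text{or}\qquad\Big\{\sum_{k<i}W_k,\ \sum_{k\le i}W_k\Big\}=\{0,1\}.\tag{2.4}$$
*Then, almost surely, $F_n$ converges uniformly to a function $F$ that is not $\gamma$-Hölder for any $\gamma>0$. Part (2) of Theorem 2.1 holds for $F$.*

**Remark 2.1.** (1) The rate in Theorem 2.1(3) is not stated in [5]. For the total mass of a nonnegative cascade, exponential rates are studied in [1].

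(2) Our proof of convergence in Theorem 2.2 is the argument of [5] in geometric form. The failure of Hölder continuity is deduced there from the multifractal analysis of auxiliary cascade measures. Here it follows from the extinction criterion for Galton–Watson processes: a process whose offspring number is not identically $1$ survives with positive probability if and only if its mean exceeds $1$ [8].

## 3. Proofs of Theorems 2.1 and 2.2

### 3.1. Proof of Theorem 2.1

Put $r=\min(p,2)$, $D_n=F_{n+1}-F_n$, and
$$x_n=\big\|\,\|D_n\|_\infty\big\|_p,\qquad y_n=\|D_n(1)\|_p,\qquad z_n=\|D_n(1)\|_1.$$
These numbers are finite, since $\|F_n\|_\infty\le\sum_{|w|=n}|Q(w)|\in L^p$. We first deduce the theorem from the following lemma, and then prove the lemma.

**Lemma 3.1.** *For all $n\ge0$,*
$$x_{n+1}\le\rho_p\,(x_n+b\,y_n),\tag{3.1}$$
$$y_{n+1}\le\rho_p\,(y_n+b^{p+1}z_n),\tag{3.2}$$
$$z_n\le2y_0\,\rho_r^n.\tag{3.3}$$

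*Convergence.* If $W$ is conservative then $y_0=0$. So in all cases (3.3) gives $z_n=O(\lambda^n)$. Dividing (3.2) by $\lambda^{n+1}$ and summing gives $y_n=O(n\lambda^n)$. In the same way, (3.1) gives $x_n=O(n^2\lambda^n)$.

Hence $\sum_n\|D_n\|_\infty$ converges in $L^p$ and almost surely. This proves both modes of convergence, as well as part (3). The mean value and the monotonicity pass to the limit.

Almost surely, each of the countably many sequences $(F_n^{[w]})_n$ also has a uniform limit $F^{[w]}$, and (2.1) becomes
$$F\circ S_w=F(t_w)+Q(w)F^{[w]}.\tag{3.4}$$
Taking $|w|=1$ gives part (2).

*Hölder continuity.* Let $q\in(1,p]$ and $0<\gamma<\varphi_W(q)/q$, so that $b^\gamma\rho_q<1$. Put $K=\sup_w b^{\gamma|w|}\operatorname{Osc}_F(I_w)$. Bounding this supremum by a sum and using (3.4) and (2.2), we get
$$\mathbb EK^q\le2^q\,\mathbb E\|F\|_\infty^q\sum_{n\ge0}(b^\gamma\rho_q)^{qn}<\infty.$$
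If $b^{-n-1}<|t-s|\le b^{-n}$, then $s$ and $t$ lie in equal or adjacent intervals of generation $n$. Therefore
$$|F(t)-F(s)|\le2Kb^{-\gamma n}\le2Kb^\gamma|t-s|^\gamma.$$
It remains to let $\gamma$ increase along a sequence to $\sup_{q\in(1,p]}\varphi_W(q)/q$. ∎

**Proof of Lemma 3.1.** Let $D_n^{[i]}=F_{n+1}^{[i]}-F_n^{[i]}$. These are independent copies of $D_n$, independent of $W$. By (2.1),
$$D_{n+1}(S_i(t))=W_iD_n^{[i]}(t)+\sum_{j<i}W_jD_n^{[j]}(1),\qquad t\in[0,1].$$
With $s_j=|W_jD_n^{[j]}(1)|$, it follows that
$$\|D_{n+1}\|_\infty\le\Big(\sum_i|W_i|^p\|D_n^{[i]}\|_\infty^p\Big)^{1/p}+\sum_js_j,\qquad |D_{n+1}(1)|\le\sum_js_j.\tag{3.5}$$

*Proof of (3.1).* In the first bound of (3.5), the first term on the right has $L^p$ norm $\rho_px_n$, and $\|s_j\|_p\le\rho_py_n$ for each $j$. Apply Minkowski's inequality.

*Proof of (3.2).* Let $s_k$ be the largest of the $s_j$, so that $\sum_js_j\le bs_k$. The mean value theorem gives
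$$\Big(\sum_js_j\Big)^p\le s_k^p+p(bs_k)^{p-1}\sum_{j\ne k}s_j\le\sum_is_i^p+pb^{p-1}\sum_{i\ne j}s_i^{p-1}s_j.$$
We have $\mathbb E\sum_is_i^p=\rho_p^py_n^p$. For $i\ne j$, independence and Hölder's inequality give
$$\mathbb E(s_i^{p-1}s_j)=\mathbb E\big(|W_i|^{p-1}|W_j|\big)\;\mathbb E|D_n(1)|^{p-1}\;\mathbb E|D_n(1)|\le\rho_p^p\,y_n^{p-1}z_n.$$
There are fewer than $b^2$ such pairs. By (3.5) and the convexity of $t\mapsto t^p$,
$$y_{n+1}^p\le\rho_p^p\big(y_n^p+p\,y_n^{p-1}\,b^{p+1}z_n\big)\le\rho_p^p\,(y_n+b^{p+1}z_n)^p.$$

*Proof of (3.3).* With $w$ running over $\mathscr A^n$, we have
$$D_n(1)=\sum_wQ(w)\xi_w,\qquad\text{where }\xi_w=\sum_iW_i(w)-1.$$
The $\xi_w$ are independent copies of the centered variable $D_0(1)$, independent of the $Q(w)$. Take a copy $(\xi'_w)$ of $(\xi_w)$ and independent fair signs $(\varepsilon_w)$, the two families being independent of each other and of the cascade. Put $\eta_w=Q(w)(\xi_w-\xi_w')$.

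Then $D_n(1)$ is the conditional expectation of $\sum_w\eta_w$ given the cascade, and $(\eta_w)$ has the same law as $(\varepsilon_w\eta_w)$. Hence
$$z_n^r\le\mathbb E\Big|\sum_w\varepsilon_w\eta_w\Big|^r\le\mathbb E\Big(\sum_w|\eta_w|^2\Big)^{r/2}\le\sum_w\mathbb E|\eta_w|^r\le(2y_0)^r\rho_r^{rn}.$$
The first step is Jensen's inequality. The second is Jensen's inequality in the signs, for the concave function $t^{r/2}$, and the third is the subadditivity of that function. The last follows from (2.2) and $\|\xi_w-\xi'_w\|_r\le2y_0$. ∎

### 3.2. Proof of Theorem 2.2

The second alternative in (2.4) forces $|W_i|=1$. So every weight has modulus equal to $1$ or at most $\theta$, and the assumption on $\varphi_W$ says that $\mathbb EN=1$. Since $W$ is conservative, the values of $F_n$ at the endpoints of $I_w$ are the same for all $n\ge|w|$.

*Convergence.* Consider the segment $J_w=F_{|w|}(I_w)\subset\mathbb C$. With $a=F_{|w|}(t_w)$, we have
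$$J_w=a+Q(w)[0,1],\qquad J_{wi}=a+Q(w)\Big[\sum_{k<i}W_k(w),\ \sum_{k\le i}W_k(w)\Big].$$
By (2.4), there are two kinds of steps from $w$ to $wi$. In the first kind, $J_{wi}=J_w$. In the second, $|Q(wi)|\le\theta|Q(w)|$, and every point of $J_{wi}$ is within $b|Q(w)|$ of $a\in J_w$.

Along any branch, the $j$th step of the second kind thus moves the segment by at most $b\theta^{j-1}$. Hence $\|F_n\|_\infty\le C:=1+b/(1-\theta)$ for all $n$. The same bound holds for every $F_n^{[w]}$, so (2.1) gives
$$\sup_{k\ge0}\|F_{n+k}-F_n\|_\infty\le(C+1)\max_{|w|=n}|Q(w)|.\tag{3.6}$$

The descendants of a given word that are reached through weights of modulus $1$ form a Galton–Watson tree with offspring number $N$. Almost surely all these trees are finite, so $Q$ tends to $0$ along every infinite branch. For each $\varepsilon\in(0,1)$, the subtree $\{w:|Q(w)|\ge\varepsilon\}$ therefore has no infinite branch, and it is finite by König's lemma [12]. So the right side of (3.6) tends to $0$. This proves uniform convergence, and (2.3) follows from (2.1) as before.

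*Failure of Hölder continuity.* Since $\mathbb EN=1$ and $\mathbb P(N=1)<1$, we have $\mathbb P(N=0)>0$. Let $M=\#\{i:W_i\ne0\}$. As $\sum_iW_i=1$, we have $M\ge1$ almost surely, and $M\ge2$ on $\{N=0\}$. In particular, there is $\delta>0$ such that
$$c:=\mathbb E\,\#\{i:\delta\le|W_i|<1\}>0.$$

Fix $\gamma>0$ and choose $k$ with $b^{-\gamma k}<\delta$. Counting only the words along which at most one weight has modulus less than $1$, we get
$$\mathbb E\,\#\{w\in\mathscr A^k:|Q(w)|\ge\delta\}\ge1+kc>1.$$
Repeating this selection in successive blocks of $k$ generations defines a supercritical Galton–Watson process. When it survives, there is for every $n$ a word $w$ of length $kn$ with $|Q(w)|\ge\delta^n$. The increment of $F$ over $I_w$ is $Q(w)$, and $\delta^nb^{\gamma kn}\to\infty$. Hence $\pi:=\mathbb P(F\text{ is }\gamma\text{-Hölder})<1$.

By (2.3), $F$ is $\gamma$-Hölder exactly when $F^{[i]}$ is $\gamma$-Hölder for every $i$ with $W_i\ne0$. Thus $\pi=\mathbb E\pi^M$. Since $\mathbb Et^M<t$ for all $t\in(0,1)$, we conclude that $\pi=0$. Letting $\gamma$ tend to $0$ along a sequence ends the proof. ∎
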